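\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\JR}{J_{\rm RF}}
\newcommand{\no}{\noindent}

\begin{document}

\title{Existence and uniqueness of N=2 black holes\\ in ten and eleven dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M5-branes that wrap 4-cycles of a compact Calabi-Yau 3-fold $X$ and carry momentum along a circle are described in 11 dimensions by a non-linear equation for a family of K\"ahler metrics on $X$. We prove that this equation has exactly one solution for any asymptotic K\"ahler class, any number of centers and any ample charges. No parameter is taken to be small and no boundary condition is imposed at the branes. The solution always approaches AdS$_3\times$S$^2\times X$ at each center, with the Ricci-flat metric in the class of the charge. The geometric transition is therefore forced by the field equations, and within this class of space-times the branes cannot be localized on an ample 4-cycle. We also show that the four dimensional black hole is in general not exact in ten dimensions, and that its error is uniformly of order $\Lambda^{-2}$ when the charges and separations are scaled by a large factor $\Lambda$.
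\end{abstract}

\newpage
\tableofcontents

\section{Introduction}
The D4-D0 black holes of type IIA string theory on a Calabi-Yau 3-fold $X$ are well understood in four dimensional N=2 supergravity \cite{fks,behrndt} and microscopically \cite{msw}. Much less is known about them as ten or eleven dimensional space-times. The K\"ahler moduli vary between infinity and the horizon, and this variation sources massive Kaluza-Klein modes. A four dimensional solution therefore does not by itself provide a solution of the higher dimensional theory.

The eleven dimensional equations for wrapped M5-branes were found in \cite{cekt,husain}, following \cite{fs}. Fayyazuddin \cite{fay} added momentum. He obtained the near-horizon geometry AdS$_3\times$S$^2\times X$ (see also \cite{msw,ssty}) by assuming that the branes are replaced there by flux, as in a geometric transition \cite{vafa}. The geometry joining this region to infinity was left as the solution of a non-linear partial differential equation. Kastor \cite{kastor} had shown that any solution of that equation reproduces the lower dimensional fields in cohomology. He asked whether there are solutions that depend on the position of the cycle in $X$, and how the attractor mechanism appears in the full metric.

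The exact solutions known to us are those in which the internal metric stays Ricci-flat. This happens on tori \cite{pt}, and when the moduli are frozen, where there is a consistent truncation \cite{lss}. For related brane systems existence has been argued in perturbation theory \cite{gkmt,lunin}; see \cite{bdtw} for a recent account. Branes meeting along 1+1 dimensions are expected to delocalize, and this has been shown in cases where the equations reduce to linear ones \cite{mp}.

In this paper we treat the non-linear problem itself. We prove that the interpolating geometry exists for all ample charges, that it is unique, and that its near-horizon form follows from the equations. This answers both of Kastor's questions for such charges. We know of no earlier existence or uniqueness theorem for these equations on a general Calabi-Yau manifold.

The proof follows Yau's continuity method \cite{yau}. The obstacle is that the equation is not concave, so the usual second derivative estimate fails. We get around this with a subsolution modeled on the partial Legendre transform that Streets and Warren used for a different non-concave equation \cite{sw} (for local regularity of such equations see also \cite{collins}). With three transverse directions the equation is not the Legendre transform of a Monge-Amp\`ere equation, and the required inequality holds with no room to spare.

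\section{The wrapped M5-brane equations and their charges}
We first recall the supergravity fields, then identify the charges and state the result.

Let $X$ be a compact connected K\"ahler 3-fold with trivial canonical bundle, and let $\omega_0$ be the Ricci-flat K\"ahler form of the vacuum, with metric $g_0$. The branes sit at distinct points $x_1,\dots,x_N$ of $\mathbb R^3$. We write $r_A=|x-x_A|$ and $\Sigma=\mathbb R^3\setminus\{x_A\}$. The operators $\nabla,\Delta$ and the indices $a,b$ refer to $\mathbb R^3$, while $\partial,\bar\partial$ and $k,l,m,n$ refer to $X$. Subscripts on functions denote derivatives. The average over $X$ with respect to $\omega_0^3$ is $\av{\cdot}$.

Let $J=ig_{m\bar n}dz^m\wedge dz^{\bar n}$ be a K\"ahler form on $X$ depending on $x\in\Sigma$, and let $f$ be a positive function. The fields are \cite{cekt,husain,fay}
\begin{align}
ds^2_{11}&=H^{-1/3}\big(2\,dt\,dy+f\,dy^2\big)+H^{2/3}dx^adx^a+4H^{-1/3}g_{m\bar n}dz^mdz^{\bar n},\label{metric}\\
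F&\propto\epsilon_{abc}\,\partial_cJ\wedge dx^a\wedge dx^b+i\,dx^1\wedge dx^2\wedge dx^3\wedge(\partial-\bar\partial)H .\nonumber
\end{align}
Our $g$ is half that of \cite{fay}, and our $y$ is $y-t$ there. These fields are a supersymmetric solution of eleven dimensional supergravity provided that
\begin{gather}
\Delta J+\ddb H=0,\qquad H=J^3/\omega_0^3,\label{eom}\\
Lf=0,\qquad L\equiv\Delta+Hg^{m\bar n}\partial_m\partial_{\bar n}.\label{feq}
\end{gather}
By a {\it solution} we mean a smooth pair $(J,f)$ on $\Sigma\times X$, with $J$ K\"ahler and $f>0$, that obeys (\ref{eom}) and (\ref{feq}) and has $[J]\to[\omega_0]$, $\av f\to1$ as $|x|\to\infty$. Nothing is assumed as $x\to x_A$.

By (\ref{eom}) the class $[J]$ is harmonic in $x$ \cite{kastor}. So is $\av f$, because $Hg^{m\bar n}f_{m\bar n}\,\omega_0^3=3J^2\wedge\ddb f$ is exact. A positive harmonic function on $\Sigma$ is a constant plus non-negative multiples of the $1/r_A$ (B\^ocher's theorem). We apply this to $\av f$ and to the pairings of $[J]$ with squares of K\"ahler classes, which span $H^{2,2}$. The result is
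\be
[J]=[\omega_0]+\sum_A\frac{p_A}{r_A},\qquad \av f=1+\sum_A\frac{q_A}{r_A},\qquad q_A\ge0 .
\ee
Up to normalization $p_A$ is the M5-brane charge and $q_A$ the momentum. Since $p_A=\lim r_A[J]$, there is no solution unless $p_A$ lies in the closure of the K\"ahler cone. We take it to lie in the interior, as it does for the ample 4-cycles of \cite{msw}.

Let $\omega_A$ be the Ricci-flat form in $p_A$ \cite{yau}, with metric $g_A$. The ratio $c_A=\omega_A^3/\omega_0^3$ is a constant. Define
\be
\hat J=\omega_0+\sum_A\frac{\omega_A}{r_A},\qquad h=\av{\hat J^3/\omega_0^3},
\ee
and let $\JR(x)$ be the Ricci-flat form in $[\hat J(x)]$, so that $\JR^3=h\,\omega_0^3$. The four dimensional black hole corresponds to the pair $(\JR,h)$. Finally let $\lambda_A$ be the first non-zero eigenvalue of $-c_Ag_A^{m\bar n}\partial_m\partial_{\bar n}$, and put $\gamma_A=\frac12+\sqrt{\frac14+\lambda_A}>1$.

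\medskip\no{\bf Theorem.} {\it Let $\omega_0$, the points $x_A$, the K\"ahler classes $p_A$ and the numbers $q_A\ge0$ be arbitrary.
\begin{itemize}
\item[(a)] There is a solution with these charges.
\item[(b)] It is the only one, and $f=1+\sum_Aq_A/r_A$.
\item[(c)] As $|x|\to\infty$, both $J-\JR$ and $H-h$ are $O(|x|^{-4})$. As $r=r_A\to0$, for every $\gamma$ with $1<\gamma<\min(2,\gamma_A)$,
\be
r(J-\JR)=O(r^\gamma),\qquad H/h=1+O(r^\gamma),\qquad rJ=\omega_A+O(r).\label{rates}
\ee
\item[(d)] If $p_A$ and $x_A$ are replaced by $\Lambda p_A$ and $\Lambda x_A$, then for large $\Lambda$ we have $|J-\JR|_{\JR}+|H/h-1|\le C\Lambda^{-2}$ on all of $\Sigma\times X$.
\end{itemize}}

Since $\Delta\hat J=0$, the form $J=\hat J+\ddb\varphi$ solves (\ref{eom}) if
\be
\Delta\varphi+\frac{(\hat J+\ddb\varphi)^3}{\omega_0^3}=h,\qquad\av\varphi=0 .\label{MA}
\ee
This is the equation we will solve. Its linearization is $L$.

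\section{The linearized equation}
This section sets up norms suited to the throats, inverts the linearized operator, and measures how far $\JR$ is from a solution. Standard elliptic theory is used as in \cite{gt}.

Put $U=1+\sum_A1/r_A$. Then $\Delta U=0$ and $|\nabla U|\le U^2$. The form $\hat J$ is comparable to $U\omega_0$, and $h$ is comparable to $U^3$. The {\it cell} at $x_*\in\Sigma$ is $\{|\xi|<\frac12\}\times X$, where $\xi=U_*(x-x_*)$ and $U_*=U(x_*)$. In it $\frac23\le U/U_*\le2$. Equation (\ref{MA}) keeps its form under
\be
x\to\xi,\qquad(\varphi,J)\to(\varphi,J)/U_*,\qquad(H,h)\to(H,h)/U_*^3,\label{scale}
\ee
and all derivatives of the rescaled $\hat J$ and $h$ are bounded independently of the cell.

Let $\|\cdot\|_{k,\alpha}$ be the supremum over cells of the $C^{k,\alpha}$ norm in $(\xi,z)$. We write $w=O(\mu)$ if each $C^k$ norm of $w$ in the cell at $x_*$ is at most $C_k\mu(x_*)$. The estimates in (c) will hold in this sense. We call a family of K\"ahler forms {\it regular} if $J=O(U)$ and $J\ge cU\omega_0$ for some $c>0$. A solution of (\ref{MA}) is regular if $J$ is regular and $\varphi=O(U)$. By the Schauder estimates it is enough to have $J\ge cU\omega_0$ and $\|\varphi/U\|_{2,\alpha}<\infty$.

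For two regular families $J,J'$ define
\be
P=\Delta+P_X,\qquad P_Xw=(J^2+J\wedge J'+J'^2)\wedge\ddb w\,/\,\omega_0^3 .
\ee
When $J'=J$ this is $L$. In each cell $U_*^{-2}P$ is uniformly elliptic. Since the forms are closed, $-P_X$ is self-adjoint and non-negative on $X$, and its first non-zero eigenvalue obeys $\lambda(x)\ge\lambda_*U^2$ for some $\lambda_*>0$.

\medskip\no{\bf Lemma 1.} {\it Suppose that $\av w=0$ and that $\nu=\av{w^2}^{1/2}$ is at most $CU$ on an open set $\mathcal O\subset\Sigma$. Let $B(x)\ge0$ satisfy $\lambda B-\Delta B\ge\av{(Pw)^2}^{1/2}$ in $\mathcal O$ and $\nu\le B$ on $\partial\mathcal O\cap\Sigma$. Then $\nu\le B$ in $\mathcal O$.}

\medskip\no{\it Proof.} Where $\nu>0$ we have $|\nabla\nu|^2\le\av{|\nabla w|^2}$, so $\nu\Delta\nu\ge\av{w\Delta w}$. Hence $\Delta\nu\ge\lambda\nu-\av{(Pw)^2}^{1/2}$. The function $Z=U^{1+\delta}+\delta|x|^2$ obeys $\Delta Z\le\delta(7+\delta)U^{3+\delta}\le\lambda Z$ for small $\delta>0$. Also $Z/U\to\infty$ at the centers and at infinity. If $\nu-B-\epsilon Z$ were positive somewhere, it would have a positive interior maximum. There $\Delta(\nu-B-\epsilon Z)\ge\lambda(\nu-B-\epsilon Z)>0$, which is impossible. Now let $\epsilon\to0$. $\square$

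\medskip\no{\bf Lemma 2.} {\it If $\av S=0$ and $\|S/U^3\|_{0,\alpha}=M<\infty$, then $Pw=S$ has a unique solution with $\av w=0$ and $w/U$ bounded. It satisfies $\|w/U\|_{2,\alpha}\le CM$.}

\medskip\no{\it Proof.} Exhaust $\Sigma$ by smooth bounded domains $\Sigma_j$, and solve $Pw_j=S$ on $\Sigma_j\times X$ with zero boundary values. The average $\av{w_j}$ is harmonic and vanishes on the boundary, so it is zero. Lemma 1 with $B=MU/\lambda_*$ bounds $\av{w_j^2}^{1/2}$. The interior Schauder estimates in the cells then give a limit $w$ with the stated bound. Uniqueness is Lemma 1 with $B=0$. $\square$

\medskip
We next look at $\JR=\hat J+\ddb\psi$, with $\av\psi=0$. For $s=(s_0,\dots,s_N)$ let $\Psi(s)$ be the potential of zero average that makes $s_0\omega_0+\sum s_A\omega_A+\ddb\Psi$ Ricci-flat. By Yau's theorem and the implicit function theorem, $\Psi$ is smooth near every $s\ne0$ with non-negative entries. It is homogeneous of degree one and vanishes at the basis vectors $e_0,\dots,e_N$. We have $\psi=\Psi(1,1/r_1,\dots,1/r_N)$, so $\JR$ is regular.

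Near $x_A$ the argument of $\Psi$ is $e_A/r+\sigma(x)$, with $r=r_A$ and $\sigma$ smooth and harmonic. Taylor's formula gives
\be
\psi=r^{-1}\Psi(e_A+r\sigma)=D\Psi(e_A)\,\sigma+r\,\sigma^i\sigma^jR_{ij}(r\sigma),
\ee
with $R_{ij}$ smooth. The first term is harmonic, so $\psi=O(1)$ and $\Delta\psi=O(1/r)$. At infinity we expand about $e_0$. The linear term is again harmonic, and the Laplacian of the rest is $O(|x|^{-4})$. With $\rho=\sqrt{1+|x|^2}$ these results read
\be
\psi=O(\rho^{-1}),\qquad\Delta\psi=O(U\rho^{-4}).\label{psi}
\ee
If $\varphi$ is a regular solution and $P$ is built from $J$ and $\JR$, then (\ref{MA}) says
\be
P(\varphi-\psi)=-\Delta\psi .\label{diff}
\ee

\section{The interpolating geometry in eleven dimensions}
Here we prove part (a). We deform the charges along
\be
p_A(\theta)=(1-\theta)[\omega_0]+\theta p_A,\qquad0\le\theta\le1 .
\ee
At $\theta=0$ we have $\hat J=U\omega_0$, and $\varphi=0$ is a regular solution. By Lemma 2 and the implicit function theorem, the set of $\theta$ for which a regular solution exists is open. To show that it is closed we bound all regular solutions. In this section $C$ and $c$ are positive constants that depend neither on $\theta$ nor on the solution.

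Write $\ell=\log H$, and for real $w$ put
\be
|Dw|^2=|\nabla w|^2+H|\partial w|^2,\qquad|\partial w|^2=g^{m\bar n}w_mw_{\bar n}.
\ee
Then $L\Phi(w)=\Phi'Lw+\Phi''|Dw|^2$. We will need the two traces
\be
T=g^{m\bar n}(g_0)_{m\bar n},\qquad W=g_0^{k\bar l}\Big(g_{k\bar l}+\frac{\varphi_{ak}\varphi_{a\bar l}}{H}\Big).
\ee
The differential inequalities (\ref{A1})--(\ref{A4}) used below are derived in the appendix.

\medskip\no{\bf The potential.}
Let $B_0$ be the Newtonian potential with $-\Delta B_0=CU\rho^{-4}\ge|\Delta\psi|$. Then $0<B_0\le C/\rho$. Apply Lemma 1 to (\ref{diff}) with $B=B_0$, and then the Schauder estimates. This gives
\be
\varphi=O(\rho^{-1}),\label{soft}
\ee
with constants that may depend on the solution. The functions $\pm(\varphi-\psi)-B_0-\epsilon U$ are subsolutions of $P$, and by (\ref{soft}) they are negative near the centers and near infinity. They are therefore negative everywhere. Letting $\epsilon\to0$ gives the uniform bound
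\be
|\varphi|\le C/\rho .
\ee
From (\ref{soft}), $u=\varphi/U$ tends to zero with all its cell derivatives at the centers and at infinity. Each test function below thus has the same limiting behavior there as it has for $\varphi=0$. It is either bounded by a uniform constant or attains its maximum, and we need only discuss the second case.

\medskip\no{\bf Lower bound on $H$.}
By (\ref{A1}), $LH^{1/3}\le0$. The harmonic function $V=1+\sum_Ac_A^{1/3}/r_A$ has $H^{1/3}/V\to1$ at the centers and at infinity. The minimum principle applied to $H^{1/3}-(1-\epsilon)V$ gives
\be
H\ge V^3\ge cU^3 .\label{Hlow}
\ee

\medskip\no{\bf Lower bound on $g$.}
Let $\tilde L=L+2\nabla\log U\cdot\nabla$. Then $\tilde Lu=U^{-1}L\varphi$ and $\tilde L\log U=|\nabla\log U|^2$. Completing the square in (\ref{A2}) gives $\tilde L\log(UT)\ge-CHT$. From (\ref{MA}),
\be
L\varphi=h+2H-Hg^{m\bar n}\hat g_{m\bar n}\le CH-cUHT .\label{Lphi}
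\ee
For a large constant $\kappa$ it follows that $\tilde L(\log(UT)-\kappa u)\ge HT-CH/U$. So $UT\le C$ at the maximum of $\log(UT)-\kappa u$. Since $u$ is bounded, the same holds everywhere:
\be
T\le C/U,\qquad g\ge cUg_0 .\label{glow}
\ee

\medskip\no{\bf The transverse gradient.}
Define the scale invariant quantities
\be
G=U^{-4}|\nabla\varphi|^2,\qquad E=U^{-6}\sum_a|D\varphi_a|^2 .
\ee
Because $H=h-\Delta\varphi$,
\be
H/U^3\le C(1+\sqrt E).\label{HE}
\ee
Differentiating (\ref{MA}) gives $L\varphi_a=h_a-Hg^{m\bar n}\partial_a\hat g_{m\bar n}$. By (\ref{Hlow}) and (\ref{glow}) this is at most $CUH$ in size. Using $\Delta U^{-4}\ge0$, we find
\be
U^{-2}LG\ge2E-16\sqrt{GE}-C\sqrt G\,H/U^3\ge E-C(G+1).\label{LG}
\ee
The equality in (\ref{Lphi}) gives $|L\varphi|\le CH$. Also $Lu=U^{-1}L\varphi-2\nabla\log U\cdot\nabla u$, and $U^{-2}|\nabla u|^2\ge\frac12G-C$. Hence
\be
U^{-2}Lu^2\ge\tfrac12G-C(1+\sqrt E).
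\ee
For large $\kappa$ we obtain $U^{-2}L(G+\kappa u^2)\ge E+G-C(1+\sqrt E)\ge G-C$. So $G\le C$ at the maximum of $G+\kappa u^2$, and therefore everywhere. From (\ref{LG}) and the definition of $G$ we now have
\be
U^{-2}LG\ge E-C,\qquad U^{-2}|DG|^2\le C(E+1).\label{good}
\ee

\medskip\no{\bf Upper bound on $g$.}
By (\ref{A3}) and (\ref{HE}), $U^{-2}LW\ge-C(1+\sqrt E)W$. Consider the maximum of $Q=\log(W/U)+\epsilon G$. There $D\log W=D\log U-\epsilon DG$. Since $L\log U\le0$, (\ref{good}) gives
\be
0\ge U^{-2}LQ\ge(\epsilon-C\epsilon^2)E-C(1+\sqrt E).
\ee
Fixing $\epsilon$ small, we get $E\le C$ at this point. Then $H\le CU^3$ there by (\ref{HE}), and (\ref{glow}) turns this into $g\le CUg_0$. The bound on $E$ now also gives $g_0^{k\bar l}\varphi_{ak}\varphi_{a\bar l}\le CU^4$. So $W\le CU$ at the maximum of $Q$. Since $G$ is bounded,
\be
W\le CU\quad\hbox{on }\Sigma\times X .\label{Wup}
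\ee

\medskip\no{\bf Higher derivatives.}
We work in a rescaled cell, where $L$ is now known to be uniformly elliptic. Choose holomorphic coordinates with $\det g_0=1$. Let $K=\hat K+\varphi$ be a local K\"ahler potential for $J$, with $\hat K$ the harmonic combination of fixed local potentials for $\omega_0$ and the $\omega_A$. Define a Hermitian form on $\mathbb C^3\oplus\mathbb C^3$ by
\be
\mathcal W(\zeta,\eta)=g_{k\bar l}\zeta^k\bar\zeta^l+H^{-1}\sum_a|K_{ak}\zeta^k+\eta_a|^2 .\label{bigW}
\ee
By (\ref{glow}) and (\ref{Wup}) it is uniformly positive and bounded. By (\ref{A4}), $L\mathcal W(\zeta,\eta)\ge0$ for every constant $(\zeta,\eta)$.

Let $\mathcal W'=H^{-1}{\bf 1}$ be its $\eta\bar\eta$ block. Since $\det\mathcal W=H^{-2}$,
\be
\log\det\mathcal W-\tfrac23\log\det\mathcal W'=0 .
\ee
As a function of a positive $6\times6$ matrix, the left side has derivative $\mathcal W^{-1}-\frac23(0\oplus\mathcal W'^{-1})$. By the block inversion formula this is at least $\frac13\mathcal W^{-1}$. For any two points $P_1,P_2$ we integrate along the segment joining the two values of $\mathcal W$. This gives $\tr\mathcal A(\mathcal W(P_1)-\mathcal W(P_2))=0$, with $c\le\mathcal A\le C$.

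The Evans-Krylov argument now applies. By the Motzkin-Wasow lemma (\cite{gt}, Lemma 17.13; for Hermitian matrices see \cite{siu}) there are finitely many fixed vectors $e_i$, with $e_ie_i^\dagger$ spanning the Hermitian matrices, such that every such $\mathcal A$ is $\sum\beta_ie_ie_i^\dagger$ with $c\le\beta_i\le C$. Put $w_i=\mathcal W(e_i)$. Let $M_i(R)$ be its supremum on a ball of radius $R$, and let $o(R)$ be the sum of the oscillations of the $w_i$ there. Taking $P_2$ at the minimum of each $w_j$ in turn gives
\be
o(2R)\le C\sum_i\big(M_i(2R)-w_i(P_1)\big)
\ee
for all $P_1$ in the ball of radius $R$. Each term on the right is a non-negative supersolution. The weak Harnack inequality (\cite{gt}, Theorem 9.22) bounds its $L^p$ mean, for some $p>0$, by $C(M_i(2R)-M_i(R))$. Hence $o(2R)\le C(o(2R)-o(R))$. So $\mathcal W$ is uniformly H\"older continuous, and therefore so are $H$ and $g$.

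It follows that $\Delta\varphi+\sum_m\varphi_{m\bar m}$ is uniformly H\"older continuous, and thus $\|u\|_{2,\alpha}\le C$ for some $\alpha>0$. Differentiating (\ref{MA}) and using the Schauder estimates bounds all higher norms.

\medskip
By the Arzel\`a-Ascoli theorem, regular solutions at $\theta_j\to\theta$ have a subsequence converging locally to a regular solution at $\theta$. So there is a regular solution at $\theta=1$. The function $f=1+\sum q_A/r_A$ solves (\ref{feq}). This proves (a).

\section{Uniqueness of the black hole}
We now prove (b). Let $J$ be the regular solution just found, and let $J'$ be any solution with the same $p_A$. All we know about $J'$ near the centers is that it is positive and that its class is $[J]$. This turns out to be enough.

Write $J'=J+\ddb w$ with $\av w=0$. By (\ref{eom}), $\Delta w+H'-H$ is constant on $X$. Its average vanishes, so
\be
\Delta w+H'-H=0 .
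\ee
Let $\Delta_0=g_0^{m\bar n}\partial_m\partial_{\bar n}$. Positivity of $J'$ gives $\Delta_0w\ge-CU$, and Green's formula on $X$ then gives $w\le CU$. Thus $\mu=\sup w/U$ is finite and non-negative. If $\mu=0$, then $w\le0$ and $\av w=0$, so $w=0$. We suppose that $\mu>0$ and derive a contradiction.

Choose points $x^{(j)}$ at which $\max_Xw/U\to\mu$, and let $U_j=U(x^{(j)})$. In the cell at $x^{(j)}$ put $Y_j=(\mu U-w)/U_j$ and $J_j=J/U_j$. Then
\be
Y_j\ge0,\qquad\min_XY_j|_{\xi=0}\to0,\qquad\av{Y_j}|_{\xi=0}=\mu,\label{Ymin}
\ee
and
\be
J_j-\ddb Y_j>0,\qquad\Delta_\xi Y_j=\frac{(J_j-\ddb Y_j)^3-J_j^3}{\omega_0^3}.\label{Yeq}
\ee
Both cubes are positive and have the same bounded integral. So $\av{|\Delta_\xi Y_j|}\le C$. We also have $\av{|Y_j|}\le2\mu$ and $\Delta_0Y_j\le C$.

The first step is to show that $Y_j$ is bounded below on a ball of fixed size. Smooth it along $X$ by setting $\tilde Y_j=e^{s\Delta_0}Y_j$. Since $\Delta_0Y_j\le C$, we have $\tilde Y_j\le Y_j+Cs$. Fix $s$ so that $Cs=\mu/4$. The heat kernel is smooth, so the $L^1$ bounds give uniform pointwise bounds on $\tilde Y_j$, $\partial\tilde Y_j$ and $\Delta_\xi\tilde Y_j$. By the gradient estimate for Poisson's equation, $\tilde Y_j$ is uniformly Lipschitz on $\mathcal C=\{|\xi|\le\frac14\}\times X$. At some point with $\xi=0$ it is at least its average $\mu$. After passing to a subsequence, there is therefore a fixed ball $\mathcal B$ in the interior of $\mathcal C$ with
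\be
Y_j\ge\mu/2\quad\hbox{on }\mathcal B .
\ee
We may also assume that $J_j$ converges smoothly on $\mathcal C$ to a family of K\"ahler forms. Call the corresponding operators $L_j$ and $L_\infty$.

The second step spreads this bound over $X$. Take a smooth $\chi\ge0$, not identically zero and supported in $\mathcal B$. Solve $L_\infty\beta_1=-\chi$ in $\mathcal C$ with zero boundary values. By the strong maximum principle $\beta_1>0$ in the interior. For small $\delta>0$ the function $\beta=\beta_1-\delta(\frac1{16}-|\xi|^2)$ is positive on $\{\xi=0\}\times X$. It vanishes on $\partial\mathcal C$, and $L_\infty\beta=6\delta$ outside $\mathcal B$.

Let $\epsilon\sup\beta<\mu/2$, and suppose that $Y_j-\epsilon\beta$ has a negative minimum on $\mathcal C$. This minimum lies in the interior and outside $\mathcal B$. At it $\Delta_\xi Y_j\ge\epsilon\Delta_\xi\beta$ and
\be
0<J_j-\ddb Y_j\le J_j-\epsilon\,\ddb\beta .
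\ee
Inserting these in (\ref{Yeq}) and expanding the cube gives $\epsilon L_j\beta\le C\epsilon^2$. But $L_j\beta\ge3\delta$ outside $\mathcal B$ for large $j$, so this is impossible once $\epsilon$ is fixed small enough. Hence $Y_j\ge\epsilon\beta$ for all large $j$, contradicting (\ref{Ymin}). We conclude that $J'=J$.

It remains to treat $f$. It is a positive solution of $Lf=0$, so the Harnack inequality in the cells gives $f\le C\av f\le CU$. The difference $f-\av f$ has zero average and is annihilated by $L$. By Lemma 1 it vanishes. This proves (b).

\section{The near-horizon region in ten and eleven dimensions}
Having the full solution, we can derive its limits. We first prove (c) and then assemble the geometry.

We return to (\ref{diff}). Near $x_A$, (\ref{psi}) and (\ref{soft}) show that $rJ$ and $r\JR$ both equal $\omega_A+O(r)$. Hence $r^2\lambda(x)\to\lambda_A$. For $B=Mr^{\gamma-1}$,
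\be
\lambda B-\Delta B=M\big(r^2\lambda-\gamma(\gamma-1)\big)r^{\gamma-3}.
\ee
If $1<\gamma<\min(2,\gamma_A)$ and $M$ is large, this exceeds $|\Delta\psi|\le C/r$ in a small punctured ball, and the boundary condition of Lemma 1 holds. The lemma and the Schauder estimates give $\varphi-\psi=O(r^{\gamma-1})$, from which (\ref{rates}) follows. Outside a large ball the same argument with $B=M|x|^{-4}$ gives $\varphi-\psi=O(|x|^{-4})$. This proves (c).

Now scale $r\to\epsilon r$ and $t\to t/\epsilon$ about $x_A$, and let $\epsilon\to0$. By (\ref{rates}) the metric (\ref{metric}) converges, locally with all derivatives, to
\be
c_A^{-1/3}\big(2r\,dt\,dy+q_Ady^2\big)+c_A^{2/3}\Big(\frac{dr^2}{r^2}+d\Omega_2^2\Big)+4c_A^{-1/3}(g_A)_{m\bar n}dz^mdz^{\bar n}.
\ee
The 4-form converges to a multiple of $\omega_A\wedge dvol(S^2)$. This space is locally AdS$_3\times$S$^2\times X$, with radii $2c_A^{1/3}$ and $c_A^{1/3}$.

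Reducing on $y$ gives the string frame metric and dilaton
\be
ds^2_{10}=-\frac{dt^2}{\sqrt{Hf}}+\sqrt{Hf}\,dx^adx^a+4\sqrt{f/H}\,g_{m\bar n}dz^mdz^{\bar n},\qquad e^\phi=H^{-1/4}f^{3/4}.\label{ten}
\ee
For $q_A>0$ the limit is AdS$_2\times$S$^2\times X$, with both radii given by $R^2=\sqrt{c_Aq_A}$.

The metric (\ref{ten}) extends continuously to $r=0$. By (\ref{rates}),
\be
\sqrt{Hf}=R^2/r^2+b/r+e,\qquad e=O(r^{\gamma-2}),
\ee
where $b$ is a constant. Since $\gamma>1$ we can define $t_+=t-R^2/r+b\log r+\int_0^re\,dr$. Then $dt=dt_+-\sqrt{Hf}\,dr-\sigma$, where $\sigma$ is a 1-form on S$^2\times X$ of size $O(r^{\gamma-1})$. The $t,r$ part of the metric becomes
\be
-(Hf)^{-1/2}(dt_+-\sigma)^2+2\,dr\,(dt_+-\sigma),
\ee
which tends to $2\,dr\,dt_+$. The remaining terms have finite non-degenerate limits. So $r=0$ is a null surface generated by $\partial_t$, with cross-section S$^2\times X$.

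The following points deserve mention.
\begin{itemize}
\item In \cite{fay} the absence of localized sources near the horizon was an input, and it led to $\partial_mH=\partial_mf=0$ there. Here these conditions are consequences of the equations.
\item A brane localized on an ample divisor at $x_A$ would have $J$ bounded near points of $\{x_A\}\times X$ off the divisor. This contradicts $rJ\to\omega_A$. So no solution of the form (\ref{metric}) describes such a brane, and none depends on the choice of divisor in its class. This is the delocalization anticipated in \cite{mp}.
\item The attractor mechanism holds for the whole internal metric. The horizon value of $rJ$ is $\omega_A$, whatever the vacuum and the other centers may be. The eigenvalue $\lambda_A$, which governs the bound on the approach, is the squared mass of the lightest scalar Kaluza-Klein mode on $X$ in units of the S$^2$ radius.
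\end{itemize}

\section{Comparison with black holes in four dimensions}
The four dimensional solution is obtained by putting $H=h$ and $J=\JR$ in (\ref{ten}). By (c) it has the correct mass and horizon areas. We now ask when it is exact, and how good it is otherwise.

If $H$ is constant on $X$ for every $x$, then $H=h$ and $\Delta\varphi=0$. By (\ref{soft}) this forces $\varphi=0$. Thus the four dimensional solution is exact if and only if $\hat J(x)$ is Ricci-flat for all $x$. For a single center this requires
\be
\frac{([\omega_0]+sp_1)^3}{[\omega_0]^3}=\prod_{i=1}^3(1+s\mu_i),
\ee
where the $\mu_i>0$ are the eigenvalues of $\omega_1$ with respect to $\omega_0$ at any point. The cubic on the left must then have three real roots.

This can fail. The resolved degree 18 hypersurface in $\mathbb P^4_{(1,1,1,6,9)}$ has $h^{1,1}=2$ and intersection form \cite{cfkm}
\be
9t_1^3+9t_1^2t_2+3t_1t_2^2=3t_1(3t_1^2+3t_1t_2+t_2^2).
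\ee
The quadratic factor has no real zeros. On this manifold the four dimensional solution is never exact unless $p_1$ is proportional to $[\omega_0]$. In all other cases $H$ varies over $X$, and the internal metric is not Ricci-flat along the whole flow.

To prove (d), replace $(p_A,x_A)$ by $(\Lambda p_A,\Lambda x_A)$ with $\Lambda\ge1$, and use $U=1+\sum\Lambda/r_A$. Then $U$, $\JR$ and $\psi$ are fixed functions of $x/\Lambda$. We still have $|\nabla U|\le U^2$, and the cell norms of $\JR/U$ stay bounded. The constant in Lemma 2, for the operator $L_{\rm RF}$ built from $\JR$, is therefore independent of $\Lambda$. On the other hand $\|\Delta\psi/U^3\|_{0,\alpha}\le C\Lambda^{-2}$. In terms of $w=\varphi-\psi$, equation (\ref{MA}) is
\be
L_{\rm RF}\,w=-\Delta\psi-\frac{3\JR\wedge(\ddb w)^2+(\ddb w)^3}{\omega_0^3},
\ee
and the right side has zero average. For large $\Lambda$ the contraction mapping theorem gives a solution with $\|w/U\|_{2,\alpha}\le C\Lambda^{-2}$. The corresponding $J$ is positive, so by (b) it is the solution found above. This proves (d).

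\section{Conclusions and summary}
We have shown that every multi-center D4-D0 black hole with ample charges has a lift to ten and eleven dimensional supergravity, for any compact Calabi-Yau 3-fold and any asymptotic K\"ahler class. Within the ansatz (\ref{metric}) the lift is unique, with no condition imposed at the branes. It runs from the vacuum to AdS$_3\times$S$^2\times X$ at each center. It contains massive Kaluza-Klein modes in general, and these are uniformly small when the charges and separations are large.

Charges outside the closed K\"ahler cone admit no solution of this form, so for (\ref{eom}) only charges on the boundary of the cone remain undecided. We have not treated D2 or D6 charge or higher derivative terms. At the horizon we have proved continuity of the metric, and its degree of differentiability remains open.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
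We derive here the four inequalities used in section 4:
\begin{align}
LH^{1/3}&\le0,\label{A1}\\
L\log T&\ge|\nabla\log T|^2-CHT,\label{A2}\\
LW&\ge-CHW/U,\label{A3}\\
L\mathcal W(\zeta,\eta)&\ge0.\label{A4}
\end{align}
Only (\ref{A3}) uses earlier estimates, namely (\ref{Hlow}) and (\ref{glow}).

We compute at a point, either in normal coordinates for $g_0$ or in coordinates with $\det g_0=1$. Since $g_0$ is Ricci-flat, the Ricci tensor of $g$ is $R_{k\bar l}=-\ell_{k\bar l}$. Introduce the $3\times3$ matrices
\be
M_a=g^{-1/2}(\partial_ag)g^{-1/2},\qquad M_k=g^{-1/2}(\partial_kg)g^{-1/2},
\ee
and write $|M|^2=\tr MM^\dagger$. The $M_a$ are Hermitian, and at our point $\tr M_a=\ell_a$ and $\tr M_k=\ell_k$. Equation (\ref{eom}) reads
\be
\Delta g_{k\bar l}=-H(\ell_{k\bar l}+\ell_k\ell_{\bar l}).\label{comp}
\ee

\medskip\no{\bf Proof of (\ref{A1}).} Tracing (\ref{comp}) gives
\be
L\ell=-\sum_a|M_a|^2-H|\partial\ell|^2 .\label{Ll}
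\ee
Since $|M_a|^2\ge\ell_a^2/3$, we have $L\ell+\frac13|D\ell|^2\le0$. This is (\ref{A1}).

\medskip\no{\bf Proof of (\ref{A2}).} Let $\mathcal R=g^{m\bar l}g^{k\bar n}R_{k\bar l}(g_0)_{m\bar n}$. The Chern-Lu inequality \cite{lu} states that
\be
g^{m\bar n}\partial_m\partial_{\bar n}\log T\ge\mathcal R/T-CT,\label{CL}
\ee
where $C$ depends only on the curvature of $g_0$. With $\Gamma=g^{-1/2}g_0g^{-1/2}$ we have $T=\tr\Gamma$ and $T_a=-\tr M_a\Gamma$. By (\ref{comp}), $-\Delta g_{k\bar l}\ge-HR_{k\bar l}$ as Hermitian matrices. The Cauchy-Schwarz inequality then gives
\be
\Delta T\ge2\sum_a\tr M_a^2\Gamma-H\mathcal R\ge2|\nabla T|^2/T-H\mathcal R .
\ee
So $\Delta\log T\ge|\nabla\log T|^2-H\mathcal R/T$. Adding $H$ times (\ref{CL}) proves (\ref{A2}).

\medskip\no{\bf Proof of (\ref{A3}) and (\ref{A4}).} Fix $k$, which is not summed. From (\ref{comp}) and the K\"ahler condition,
\be
Lg_{k\bar k}=H\big(|M_k|^2-|\ell_k|^2\big).\label{Lg}
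\ee
The negative term is what spoils the usual estimate. To compensate it, let $v_a$ be either $\varphi_{ak}$ or $K_{ak}+\eta_a$. In both cases $v_{ab}\equiv\partial_bv_a$ is symmetric and $v_{aa}=-H\ell_k$. Hence $\Delta v_a=-H_{ak}$, and
\be
Lv_a=H\big(\tr M_aM_k-\ell_a\ell_k\big)+\mathcal E_a,\qquad \mathcal E_a=Hg^{m\bar n}\big(\partial_m\partial_{\bar n}v_a-\partial_a\partial_kg_{m\bar n}\big).\label{Lv}
\ee
In the first case $\mathcal E_a=-Hg^{m\bar n}\partial_a\partial_k\hat g_{m\bar n}$, and in the second $\mathcal E_a=0$. From (\ref{Ll}),
\be
LH^{-1}=H^{-1}\Big(\sum_a|M_a|^2+|\nabla\ell|^2+2H|\partial\ell|^2\Big).\label{LH}
\ee
Write $|v|^2=v_a\bar v_a$. Combining (\ref{Lg}), (\ref{Lv}) and (\ref{LH}) by the product rule, we obtain
\be
L\Big(g_{k\bar k}+\frac{|v|^2}{H}\Big)=\sum_a\Big(|\partial v_a-v_a\partial\ell|^2+|\partial\bar v_a-\bar v_a\partial\ell|^2\Big)+\frac{I+2\re\bar v_a\mathcal E_a}{H},\label{master}
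\ee
where
\begin{align}
I={}&H^2|M_k|^2+2H\re\bar v_a\tr M_aM_k+|v|^2\sum_a|M_a|^2\nonumber\\
&-H^2|\ell_k|^2-2H\re\bar v_a\ell_a\ell_k\nonumber\\
&+2v_{ab}\bar v_{ab}-4\re\bar v_a\ell_bv_{ab}+|v|^2|\nabla\ell|^2 .
\end{align}
Define two $3\times3$ matrices, one with indices on $X$ and one with indices on $\mathbb R^3$:
\be
\mathcal N=HM_k+v_aM_a,\qquad\mathcal S_{ab}=v_{ab}-\tfrac12(v_a\ell_b+v_b\ell_a).
\ee
Their traces are opposite: $\tr\mathcal N=-\tr\mathcal S=\tau$, with $\tau=H\ell_k+v_a\ell_a$. The first line of $I$ is at least $|\mathcal N|^2$, by the Cauchy-Schwarz inequality. The second equals $-|\tau|^2+|v_a\ell_a|^2$. The third equals $2|\mathcal S|^2-|v_a\ell_a|^2$. Therefore
\be
I\ge|\mathcal N|^2+2|\mathcal S|^2-|\tau|^2\ge\Big(\frac13+\frac23-1\Big)|\tau|^2=0 .
\ee
In the last step $\frac13$ comes from the three complex dimensions of $X$, and $\frac23$ from the three transverse dimensions.

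For $v_a=K_{ak}+\eta_a$, the right side of (\ref{master}) is thus non-negative. The computation is unchanged if $\partial_k$ is replaced by $\zeta^k\partial_k$, and this gives (\ref{A4}).

For $v_a=\varphi_{ak}$ we use normal coordinates and sum (\ref{master}) over $k$. The second derivatives of $g_0^{k\bar l}$ in $W$ contribute at worst $-CHTW\ge-CHW/U$. We also have $|\mathcal E_a|\le CU^2HT\le CUH$ and $|v|\le\sqrt{HW}$. The term containing $\mathcal E_a$ is therefore at least $-CU\sqrt{HW}$. Since $HW\ge cU^4$, this is at least $-CHW/U$, which proves (\ref{A3}).

\end{document}
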